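\documentclass[oneside,leqno,11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage{mathpazo}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\oiso}{\mathord\cong}
\newcommand{\oqiso}{\mathord\sim}
\newcommand{\actson}{\curvearrowright}
\newcommand{\set}[1]{\{#1\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Borel incomparability without superrigidity]{Borel
  incomparability of local torsion-free abelian groups without
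  superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Samuel Coskey, extending a theorem of Simon Thomas, showed that if
  $p,q$ are distinct primes and $m,n\geq3$, then classifying the
  $p$-local torsion-free abelian groups of rank $m$ is Borel
  incomparable with classifying the $q$-local ones of rank $n$,
  whether up to isomorphism or up to quasi-isomorphism.  We give a
  short proof.  It uses no superrigidity theorem, and its only
  non-elementary ingredient is property~(T) for $\SL_m(\ZZ)$.  With
  Selberg's theorem in place of property~(T), the same proof covers
  rank $2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper belongs to a line of work, including \cite{hjorth},
\cite{adamskechris}, \cite{torsionfree}, \cite{plocal} and
\cite{coskey}, in which ergodic theory is used to compare
classification problems for torsion-free abelian groups of finite
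rank.  We return to the main theorem of \cite{coskey}, and show that
it needs only two facts about the compact group $\SL_m(\ZZ_p)$:
\begin{itemize}
\item the translation action of $\SL_m(\ZZ)$ on it has spectral gap,
  and
\item its principal congruence subgroups are $q$-divisible for every
  prime $q\neq p$.
\end{itemize}

We begin with the terminology.  Let $E,F$ be equivalence relations on
standard Borel spaces $X,Y$.  A Borel map $f\colon X\to Y$ is a
\emph{Borel homomorphism} from $E$ to $F$ if $x\mathrel Ex'$ implies
$f(x)\mathrel Ff(x')$, and a \emph{Borel reduction} if the converse
implication holds too.  We write $E\leq_BF$ when a Borel reduction
exists, and $E\perp_BF$ when there is none in either direction.  A
Borel homomorphism between two group actions means one between their
orbit equivalence relations.

An abelian group is \emph{$p$-local} if it is divisible by every prime
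other than $p$.  The $p$-local subgroups of $\QQ^n$ of rank $n$ form a
Borel set $R(n,p)\subset2^{\QQ^n}$, which contains a copy of every
$p$-local torsion-free abelian group of that rank.  Two groups
$A,B\in R(n,p)$ are isomorphic exactly when $B=gA$ for some
$g\in\GL_n(\QQ)$.  They are \emph{quasi-isomorphic} if, for some such
$g$, the group $B\cap gA$ has finite index in both $B$ and $gA$.  We
denote these two equivalence relations on $R(n,p)$ by $\oiso_{n,p}$
and $\oqiso_{n,p}$.

After work of Hjorth \cite{hjorth} and of Adams and Kechris
\cite{adamskechris}, Thomas \cite{torsionfree} proved that the
isomorphism problem for torsion-free abelian groups becomes strictly
harder with each increase in rank.  He then found that the prime also
matters when the rank is held fixed.  The case $n\geq3$ below is his,
and the case $n=2$ is joint with Hjorth.

\begin{thm*}[\cite{plocal}, \cite{hjorththomas}]
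  If $n\geq2$ and $p,q$ are distinct primes, then
  $\oiso_{n,p}\perp_B\oiso_{n,q}$.
\end{thm*}

Coskey showed that the prime remains an obstruction when the two ranks
differ.  This is the result which we shall reprove.

\begin{thm*}[\cite{coskey}]
  If $m,n\geq3$ and $p,q$ are distinct primes, then:
  \begin{enumerate}
  \item[\textbf{A.}] $\oiso_{m,p}\perp_B\oiso_{n,q}$, and
  \item[\textbf{B.}] $\oqiso_{m,p}\perp_B\oqiso_{n,q}$.
  \end{enumerate}
\end{thm*}

The proof in \cite{coskey} first replaces the target by a free action,
and applies Ioana's cocycle superrigidity theorem \cite{ioana11} to
obtain a homomorphism defined on a finite index subgroup of
$\SL_m(\ZZ)$.  Theorems of Margulis make this homomorphism integral
over a number field, a lemma of Furman extends it to a compact group,
and the normal subgroup theorem is invoked to control the kernel.  Our
proof has none of these steps.  We establish both parts, for all
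$m,n\geq2$, in Corollary~\ref{cor_main}.

The closest precedent for our method is Ioana's later paper
\cite{ioana16}, which uses spectral gap to recover the rank $2$
theorem of Hjorth and Thomas (see Corollary~D there).  We take from it
the following idea: given an orbit-preserving map $\theta$ from a
compact group to another group, the function $\theta(x)^{-1}\theta(xh)$
is almost invariant for small $h$, and hence is constant on a large
set.  Passing to tuples of points in order to handle a homogeneous
space is also a device of Ioana's; see \cite{ioana16} and
\cite{ioana17}.  His argument goes on to apply a criterion for
untwisting cocycles.

Two observations give the present simplification.  First, no cocycle
needs to be untwisted, or even defined.  The most frequent values of
$\theta(x)^{-1}\theta(xh)$ already form a homomorphism in $h$, and
divisibility makes it trivial near the identity.  Second, a suitable
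$\theta$ can be written down in any dimension as a projective frame in
the smallest subspace of positive measure.  This makes the stabilizers
of the target action irrelevant.  The choice of subspace is modeled on
Furstenberg's lemma \cite{furstenberg}, and on Thomas's use of minimal
subspaces defined over $\bar\QQ$ in \cite[Lemma~5.1]{plocal}.

In Section~2 we state the spectral gap theorem and prove three small
lemmas about $\SL_m(\ZZ_p)$.  Section~3 contains the main argument,
which concerns Borel homomorphisms into $q$-adic projective and
Grassmann spaces.  In Section~4 we prove the facts we need about
torsion-free abelian groups, and deduce Theorems~A and B.

\section{Translation actions on compact groups}

This section collects what we need to know about the domain of our
Borel homomorphisms.  For the rest of the paper, fix $m\geq2$ and
distinct primes $p,q$, and put
\[\Gamma=\SL_m(\ZZ)\;,\qquad K=\SL_m(\ZZ_p)\;.
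\]
Let $\mu$ be the Haar probability measure on $K$, which is both left
and right invariant.  For $j\geq1$, let $K_j$ be the kernel of
reduction modulo $p^j$.  These open normal subgroups form a
neighborhood basis at the identity, and $K_j/K_i$ is a finite
$p$-group whenever $i\geq j$.  Since $\Gamma$ maps onto each $K/K_j$,
it is dense in $K$, and so the left translation action
$\Gamma\actson K$ is ergodic.

The following classical theorem is the one substantial result that we
quote.

\begin{thm}[Kazhdan, Selberg]
  \label{thm_gap}
  There exist a finite set $S\subset\Gamma$ and $\epsilon>0$ such that
  every $\xi\in L^2(K,\mu)$ of mean zero satisfies
  \[\max_{s\in S}\|\xi\circ s-\xi\|_2\geq\epsilon\|\xi\|_2\;,
  \]
  where $(\xi\circ s)(x)=\xi(sx)$.
\end{thm}

For $m\geq3$, which is all that Theorems~A and B require, this is
immediate from ergodicity and property~(T) for $\SL_m(\ZZ)$; see
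\cite[Theorem~4.2.5]{bhv}.  For $m=2$ it is a standard consequence of
Selberg's theorem \cite{selberg}; see \cite[Chapter~4]{lubotzky} or
\cite[Section~1.2]{ioana16}.  We fix $S$ and $\epsilon$, and set
$\delta=\epsilon^2/12$.

Our first lemma is a form of \cite[Lemma~2.7]{ioana16}.

\begin{lem}
  \label{lem_constant}
  Let $c$ be a Borel map from $K$ to a standard Borel space, and
  suppose that $\mu\set{x\mid c(sx)\neq c(x)}<\delta$ for all
  $s\in S$.  Then $c$ is constant on a set of measure greater than
  $2/3$.
\end{lem}

\begin{proof}
  We may assume that $c$ is real-valued.  Let $a$ be a median of $c$,
  and let $Y$ be either $\set{c<a}$ or $\set{c>a}$, so that
  $\mu(Y)\leq1/2$.  Theorem~\ref{thm_gap}, applied to
  $\xi=1_Y-\mu(Y)$, gives
  \[\epsilon^2\mu(Y)/2\leq\epsilon^2\|\xi\|_2^2
  \leq\max_{s\in S}\mu(s^{-1}Y\mathbin\triangle Y)<\delta\;.
  \]
  Thus both choices of $Y$ have measure less than $1/6$, and
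  $\mu\set{c=a}>2/3$.
\end{proof}

The second lemma is the usual continuity of translation.

\begin{lem}
  \label{lem_translate}
  Let $w$ be a Borel map from $K$ to a countable set, and let
  $\eta>0$.  For all sufficiently large $j$ and all $t\in K_j$, we
  have $\mu\set{x\mid w(xt)\neq w(x)}<\eta$.
\end{lem}

\begin{proof}
  Borel sets can be approximated in measure by clopen sets, so $w$
  agrees with a locally constant function off a set of measure less
  than $\eta/2$.  By compactness, that function is constant on the
  cosets of $K_j$ for all large $j$.
\end{proof}

The third lemma is the only place where the hypothesis $p\neq q$
enters.  Given $r\geq1$, let $N_r$ be the image of the group
$1+q\Mat_r(\ZZ_q)$ in $\PGL_r(\QQ_q)$.  It is an open subgroup, and
therefore has countable index.

\begin{lem}
  \label{lem_pq}
  For $j\geq1$, every group homomorphism $\rho\colon K_j\to N_r$ is
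  trivial.
\end{lem}

\begin{proof}
  The map $h\mapsto h^q$ is surjective on each finite $p$-group
  $K_j/K_i$, and so by compactness it is surjective on $K_j$.  Hence,
  for $h\in K_j$ and every $k$, the element $\rho(h)$ is a $q^k$-th
  power in $N_r$.  By the binomial theorem and induction, the $q^k$-th
  power of a matrix in $1+q\Mat_r(\ZZ_q)$ lies in
  $1+q^{k+1}\Mat_r(\ZZ_q)$.  So $\rho(h)$ belongs to every
  neighborhood of the identity.
\end{proof}

\section{Frames and Grassmann spaces}

We now show that Borel homomorphisms from $\Gamma\actson K$ to linear
actions on $q$-adic projective spaces are trivial, and then draw the
same conclusion for Grassmann spaces.  We write $\PP(V)$ for the space
of lines in $V$, and $\Gr(V)$ for the space of all its linear
subspaces.

\begin{defn}
  Let $V$ be a $\QQ_q$-vector space of dimension $r\geq2$.  A
  \emph{frame} in $V$ is a tuple of $r+1$ lines, any $r$ of which span
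  $V$.
\end{defn}

The lines of a frame are spanned by $v_1+\cdots+v_r,v_1,\ldots,v_r$
for some basis $v_1,\ldots,v_r$ of $V$, and this basis is unique up to
a common scalar.  Hence, once coordinates on $V$ are chosen, we may
identify the frames with the elements of $\PGL_r(\QQ_q)$.  The
identification is Borel, and it turns the action of $\GL(V)$ on frames
into left multiplication.

\begin{thm}
  \label{thm_key}
  Let $d\geq1$, let $\Lambda$ be a countable subgroup of
  $\GL_d(\QQ_q)$, and let $f$ be a Borel homomorphism from
  $\Gamma\actson K$ to $\Lambda\actson\PP(\QQ_q^d)$.  Then $f$ maps a
  conull set into a single $\Lambda$-orbit.
\end{thm}

\begin{proof}
  Among the subspaces $V\leq\QQ_q^d$ with
  $\mu\set{x\mid f(x)\subset V}>0$, choose one of least dimension $r$.
  The Borel set
  \[X=\set{x\in K\mid\lambda f(x)\subset V
    \text{ for some }\lambda\in\Lambda}
  \]
  is $\Gamma$-invariant and non-null, hence conull.  If $r=1$ we are
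  done, so assume towards a contradiction that $r\geq2$.

  Fix an enumeration of $\Lambda$.  For $x\in X$, replace $f(x)$ by
  $\lambda f(x)$, where $\lambda$ is the first element with
  $\lambda f(x)\subset V$.  Off $X$, let $f$ be a fixed line in $V$.
  The new $f$ is still a Borel homomorphism, it takes values in
  $\PP(V)$, and
  \begin{equation}
    \label{eqn_null}
    \mu\set{x\mid f(x)\subset W}=0
    \quad\text{for every proper subspace }W<V\;.
  \end{equation}
  Indeed, if $x\in X$ and $f(x)\subset W$, then the old value of
  $f(x)$ lies in one of the countably many subspaces $\lambda^{-1}W$,
  and these have dimension less than $r$.

  For $s\in S$, let $w_s(x)$ be the first element of $\Lambda$ such
  that
  \[f(sx)=w_s(x)f(x)\;.
  \]
  The map $w=(w_s)_{s\in S}$ is Borel and has countably many values.
  By Lemma~\ref{lem_translate}, we can fix $j$ such that
  \begin{equation}
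    \label{eqn_small}
    \mu\set{x\mid w(xt)\neq w(x)}<\frac{\delta}{2r+2}
    \quad\text{for all }t\in K_j\;.
  \end{equation}

  Next we build a map into the space of frames.  Fewer than $r$ lines
  span a proper subspace of $V$, so \eqref{eqn_null} and Fubini's
  theorem show that $(f(x_0),\ldots,f(x_r))$ is a frame for almost
  every $(x_0,\ldots,x_r)\in K^{r+1}$.  By invariance of $\mu$, it
  follows that
  \[\theta(x)=\bigl(f(xt_0),\ldots,f(xt_r)\bigr)
  \]
  is a frame for almost every $(x,t_0,\ldots,t_r)$.  As $K_j$ has
  positive measure, we can fix $t_0,\ldots,t_r\in K_j$ for which
  $\theta(x)$ is a frame for almost every $x$.  We regard $\theta$ as
  a Borel map $K\to\PGL_r(\QQ_q)$, giving it the value $1$ on the
  exceptional null set.  For $h\in K_j$, define
  \[c_h(x)=\theta(x)^{-1}\theta(xh)\;.
  \]

  \begin{claim*}
    Each $c_h$ takes a single value $\rho(h)$ on a set of measure
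    greater than $2/3$.
  \end{claim*}

  \begin{proof}[Proof of claim]
    Let $s\in S$.  The $2r+2$ elements $t_i$ and $ht_i$ all lie in
    $K_j$.  So by \eqref{eqn_small}, for every $x$ outside a set of
    measure less than $\delta$, the one matrix $\lambda=w_s(x)$
    satisfies
    \[f(sxt_i)=\lambda f(xt_i)\quad\text{and}\quad
    f(sxht_i)=\lambda f(xht_i)\qquad(0\leq i\leq r)\;.
    \]
    Discarding a null set, we may assume that the tuples defining
    $\theta$ at $x$, $sx$, $xh$ and $sxh$ are frames.  Since a frame
    spans $V$, we have $\lambda V=V$.  If $g\in\PGL_r(\QQ_q)$ is
    induced by $\lambda|_V$, the equations above say that
    $\theta(sx)=g\theta(x)$ and $\theta(sxh)=g\theta(xh)$.  Hence
    $c_h(sx)=c_h(x)$, and the claim follows from
    Lemma~\ref{lem_constant}.
  \end{proof}

  Three sets of measure greater than $2/3$ have a common point.  So
  for $h,h'\in K_j$, the identity
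  \[c_{hh'}(x)=c_h(x)\,c_{h'}(xh)
  \]
  gives $\rho(hh')=\rho(h)\rho(h')$.  Now apply
  Lemma~\ref{lem_translate} to the map $x\mapsto\theta(x)N_r$.  We
  obtain $k\geq j$ such that, for each $h\in K_k$, we have
  $c_h(x)\in N_r$ on a set of measure greater than $1/3$.  That set
  meets the set where $c_h=\rho(h)$, so $\rho(K_k)\subset N_r$.  By
  Lemma~\ref{lem_pq}, $\rho$ is trivial on $K_k$.

  Thus, for each $h\in K_k$, the frames $\theta(xh)$ and $\theta(x)$
  coincide on a set of measure greater than $2/3$.  Comparing their
  first lines and integrating over $h\in K_k$, we find that
  \[\set{(x,h)\in K\times K\mid f(xht_0)=f(xt_0)}
  \]
  has positive measure.  But for each fixed $x$ the set of such $h$ is
  null, by \eqref{eqn_null} applied to the line $W=f(xt_0)$.  This
  contradicts Fubini's theorem.
\end{proof}

\begin{cor}
  \label{cor_grassmann}
  For $n\geq1$, every Borel homomorphism from $\Gamma\actson K$ to
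  $\GL_n(\QQ)\actson\Gr(\QQ_q^n)$ maps a conull set into a single
  orbit.
\end{cor}

\begin{proof}
  The Pl\"ucker map sends the subspace with basis $v_1,\ldots,v_k$ to
  the line spanned by $v_1\wedge\cdots\wedge v_k$ in the full exterior
  algebra $\bigwedge\QQ_q^n$.  It is continuous, injective and
  $\GL_n(\QQ)$-equivariant.  Compose with it, and apply
  Theorem~\ref{thm_key} with $d=2^n$.
\end{proof}

\begin{rem}
  The corollary also holds with $K$ replaced by $\PP(\QQ_p^m)$, as one
  sees by composing with the equivariant surjection
  $x\mapsto\QQ_p\,xe_1$.  This recovers the key theorem of
  \cite[Section~3]{coskey}.
\end{rem}

\section{Torsion-free abelian groups}

To apply Corollary~\ref{cor_grassmann}, we need a map from $K$ to
$R(m,p)$ and a map from $R(n,q)$ to $\Gr(\QQ_q^n)$.  Both come from
the completion method of Kurosh and Malcev, as used in \cite{plocal}
and \cite{coskey}.  We need less than the bireducibility results
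quoted in \cite{coskey}, and we give direct proofs.

For $A\in R(n,q)$, let $\bar A$ be the closure of $A$ in $\QQ_q^n$,
which is a $\ZZ_q$-module, and put
\[D(A)=\bigcap_{j\geq0}q^j\bar A\;.
\]
This is the largest linear subspace of $\QQ_q^n$ contained in
$\bar A$.  The definition and the next lemma make sense for any prime,
and we shall use them for $p$ as well.

\begin{lem}
  \label{lem_invariant}
  The map $D\colon R(n,q)\to\Gr(\QQ_q^n)$ is a countable-to-one Borel
  homomorphism from $\oqiso_{n,q}$ to the orbit equivalence relation
  of $\GL_n(\QQ)$.
\end{lem}

\begin{proof}
  Clearly $D(gA)=gD(A)$ for $g\in\GL_n(\QQ)$.  If $A\cap B$ has finite
  index $k$ in $A$, then $D(A)=kD(A)\subset\bar B$, and so
  $D(A)\subset D(B)$.  By symmetry, commensurable groups have the same
  image.  Hence quasi-isomorphic groups have images in the same orbit.

  Give $\QQ_q^n$ the maximum norm.  There are countably many balls
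  $C\subset\QQ_q^n$, and each is compact and open.  Therefore $D(A)$
  meets $C$ if and only if $q^jA$ meets $C$ for every $j$, which is a
  Borel condition on $A$.  The open sets
  $\set{L\mid L\cap C\neq\emptyset}$ separate the points of
  $\Gr(\QQ_q^n)$, so they generate its Borel $\sigma$-algebra.  Thus
  $D$ is Borel.

  It remains to count the fibers.  Since $A$ is $q$-local of rank $n$,
  it contains $\QQ^n\cap q^j\ZZ_q^n$ for some $j$.  It follows that
  $\bar A=A+q^j\ZZ_q^n$ is open and that $A=\bar A\cap\QQ^n$.  So it
  suffices to count the modules $\bar A$.  Fix a subspace $L$ and a
  linear complement $W$.  If $D(A)=L$, then $\bar A=L\oplus M$, where
  $M=\bar A\cap W$ is a clopen $\ZZ_q$-submodule of $W$.  The closed
  sets $q^iM$ decrease to $\set0$, so one of them misses the compact
  unit sphere.  Being a $\ZZ_q$-module, it then lies in the unit ball.
  Hence $M$ is compact and open in $W$, and $W$ has only countably
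  many such subsets.
\end{proof}

In the other direction, for $x\in K$ we define
\[A_x=\QQ^m\cap x\bigl(\QQ_p\times\ZZ_p^{m-1}\bigr)\;.
\]

\begin{lem}
  \label{lem_groups}
  The map $x\mapsto A_x$ is a Borel homomorphism from
  $\Gamma\actson K$ to $\oiso_{m,p}$, and the preimage of every
  quasi-isomorphism class is null.
\end{lem}

\begin{proof}
  The $\ZZ_p$-module $x(\QQ_p\times\ZZ_p^{m-1})$ is clopen and contains
  $\ZZ_p^m$, so $A_x\in R(m,p)$.  For each $v\in\QQ^m$ the set
  $\set{x\mid v\in A_x}$ is clopen, so the map is Borel.  Also
  $A_{\gamma x}=\gamma A_x$ for $\gamma\in\Gamma$.

  Since $\QQ^m$ is dense in $\QQ_p^m$, the closure of $A_x$ is all of
  $x(\QQ_p\times\ZZ_p^{m-1})$.  Hence $D(A_x)$ is the line
  $\QQ_p\,xe_1$.  By Lemma~\ref{lem_invariant}, a quasi-isomorphism
  class gives rise to only countably many such lines.  The elements
  $x$ which give any one line form a coset of the stabilizer of
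  $\QQ_p\,e_1$ in $K$.  This closed subgroup has infinite index because
  $m\geq2$, and so it is null.
\end{proof}

\begin{cor}[Theorems~A and B]
  \label{cor_main}
  Let $m,n\geq2$ and let $p,q$ be distinct primes.  If $E$ is either
  of $\oiso_{m,p}$, $\oqiso_{m,p}$ and $F$ is either of $\oiso_{n,q}$,
  $\oqiso_{n,q}$, then $E\perp_BF$.
\end{cor}

\begin{proof}
  By symmetry, it is enough to rule out a Borel reduction $\phi$ from
  $E$ to $F$.  Given one, Lemmas~\ref{lem_invariant} and
  \ref{lem_groups} show that
  \[x\longmapsto D(\phi(A_x))
  \]
  is a Borel homomorphism from $\Gamma\actson K$ to
  $\GL_n(\QQ)\actson\Gr(\QQ_q^n)$.  By Corollary~\ref{cor_grassmann},
  it takes only countably many values on some conull set.  Since $D$
  is countable-to-one, so does $x\mapsto\phi(A_x)$, which is therefore
  constant on a set of positive measure.  As $\phi$ is a reduction,
  the groups $A_x$ for $x$ in this set are pairwise quasi-isomorphic.
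  This contradicts Lemma~\ref{lem_groups}.
\end{proof}

\end{document}
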